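\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper]{geometry}
\newcommand{\DEW}{\Delta_{EW}}
\newcommand{\mH}{m_{H_u}^2}

\begin{document}

\begin{center}
{\Large\bf Lower Bounds on Fine-Tuning for Light Stops in the MSSM with Non-Universal Gaugino Masses}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Scans of the MSSM with universal scalar masses and non-universal gaugino masses have reported a stop as light as 200 GeV with $\DEW\sim50$. We replace the scan by analytic bounds. We derive an inequality for $A_t$ from the one-loop renormalization group equations, and combine it with mass sum rules and the matching condition for the Higgs quartic coupling. We allow 1 GeV for uncomputed corrections to the Higgs mass. For any gaugino masses and any $\tan\beta$, a right-handed stop at or below 200 GeV then requires $\DEW>180$ in the standard measure. For the gaugino signs used in the scans, with $|M_1|\le|M_2|$ and the moderate bottom Yukawa effects typical of $\tan\beta\lesssim30$, a stop below 700 GeV requires $\DEW>75$, and $\DEW\le30$ requires $m_{\tilde t_1}>1.5$ TeV. The last bound exceeds the direct LHC limit and does not depend on how the stop decays. We also give the bounds for a 2 GeV allowance.
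\end{abstract}

\section{Introduction}

The minimal supersymmetric standard model (MSSM) can accommodate a 125 GeV Higgs boson only through large radiative corrections from the stops. The same loops contribute to the $Z$ boson mass. The stop sector therefore largely determines the fine-tuning, and stops below about 700 GeV were long regarded as the mark of natural supersymmetry \cite{Papucci}.

Direct searches now exclude stops up to 1325 GeV for a massless neutralino \cite{CMS}; see \cite{ATLAS} for an analysis including Run 3 data. The gluino limit is about 2.25 TeV \cite{BBM}. The stop limits depend on the decay chain and weaken for compressed spectra, so bounds that make no reference to stop decays are useful.

Non-universal gaugino masses are a well known route to light stops with small $\mu$, because a heavy wino raises $\mH$ without raising the right-handed stop mass \cite{Abe,Gogoladze}. \c{C}i\c{c}i, K\i rca and \"Un \cite{CKU} scanned this model with $M_1,M_2<0<M_3$. They reported $m_{\tilde t_1}\simeq200$ GeV with $\DEW\sim50$, and argued that stops below 700 GeV could escape the LHC. Their Higgs masses came from a fixed-order calculation.

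The closest work on the fine-tuning side is by Baer et al.\ \cite{RNS,Upper}, who introduced $\DEW$ and obtained numerical \emph{upper} bounds on the stop masses. The difficulty of generating large stop mixing from the grand unification (GUT) scale was studied semi-numerically in \cite{DK} and, for unified gaugino masses, in \cite{BKK}. We use the known one-loop solution of the renormalization group equations (RGEs) \cite{ILM}, sum rules of the type given in \cite{sumrules}, and the matching condition of \cite{BGSS}. To our knowledge, the mixing inequalities (\ref{master}) and (\ref{mix}) and the resulting \emph{lower} bounds are new. They cover whole regions of parameter space, which a scan cannot do.

Section 2 defines the fine-tuning measure, and Section 3 states the parameter space and the accuracy of the calculation. Section 4 derives the sum rules and the mixing bound. Section 5 treats the Higgs boson mass. Section 6 gives the bounds and compares them with \cite{CKU} and with the LHC. We conclude in Section 7.

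\section{Low Scale Fine-Tuning Measure}

The $Z$ mass satisfies
\begin{equation}
\frac{M_Z^2}{2}=-\mu^2+\frac{m_{H_d}^2+\Sigma_d^d-(\mH+\Sigma_u^u)\tan^2\beta}{\tan^2\beta-1}.
\end{equation}
We use the standard definition \cite{RNS}: $\DEW$ is the largest term on the right in absolute value, divided by $M_Z^2/2$, with the loop contribution of each particle counted separately. Ref.~\cite{CKU} instead absorbs the loops into the Higgs soft masses, so its measure has no separate stop term.

Masses are in TeV unless stated otherwise. We write $m_{1,2}=m_{\tilde t_{1,2}}$ and
\begin{equation}
d=m_2^2-m_1^2,\qquad L=\ln\frac{m_2}{m_1},\qquad u=\frac{A_t^2}{d},\qquad \epsilon=|\mH| .
\end{equation}
The definition of $\DEW$ gives
\begin{equation}
\epsilon\le 4.16\times10^{-3}\,\DEW . \label{eps}
\end{equation}
At the scale $Q^2=m_1m_2$, the heavier stop contributes \cite{RNS}
\begin{equation}
\Sigma_u^u(\tilde t_2)=\frac{3m_2^2(L-1)}{16\pi^2}\left[y_t^2(1+u)-g_Z^2-8g_Z^2\left(\frac14-\frac23\sin^2\theta_W\right)\frac{\Delta_t}{d}\right].
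\end{equation}
Here $g_Z^2=(g^2+g'^2)/8$, and $\Delta_t$ is half the difference of the diagonal entries of the stop mass matrix. Since $|\Delta_t|\le d/2$, the gauge terms subtract at most 0.092 from the bracket. With $y_t^2\ge0.62$, which holds for $Q\lesssim5$ TeV, we obtain
\begin{equation}
\DEW\ \ge\ 2.8\,m_2^2\,(L-1)\,(0.85+u). \label{ft}
\end{equation}
The right side vanishes at $L=1$, the cancellation noted in \cite{RNS}. At fixed $m_2$, a lighter stop spoils this cancellation. Our task is thus to bound $m_2$ from below.

\section{Parameter Space and Constraints}

At $M_{\rm GUT}=2\times10^{16}$ GeV we take a universal scalar mass with $m_0^2\ge0$, a trilinear coupling $A_0$, and independent real gaugino masses. We put no upper limit on these parameters.

Let $\tau=\ln(M_{\rm GUT}/Q)/8\pi^2$, with a prime denoting $d/d\tau$, and let $Y_f=y_f^2$. Let $S_f$ be the sum of the three soft squared masses attached to the coupling $y_f$; for example $S_t=m_Q^2+m_U^2+\mH$. Define
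\begin{equation}
G_3=\tfrac{16}{3}\!\int\! g_3^2M_3^2,\quad G_2=3\!\int\! g_2^2M_2^2,\quad G_1=\!\int\! g_1^2M_1^2,\quad I_f=\!\int\! Y_f(S_f+A_f^2),
\end{equation}
where the integrals run over $\tau$ from the GUT scale. The one-loop RGEs \cite{Martin} give, for the third generation,
\begin{align}
m_Q^2&=m_0^2+G_3+G_2+\tfrac1{15}G_1-I_t-I_b, &
m_U^2&=m_0^2+G_3+\tfrac{16}{15}G_1-2I_t,\nonumber\\
\mH&=m_0^2+G_2+\tfrac35G_1-3I_t, &
m_D^2&=m_0^2+G_3+\tfrac4{15}G_1-2I_b. \label{masses}
\end{align}
The hypercharge trace term vanishes by universality.

We evaluate the coefficients at $Q=3$ TeV. There $\tau=T=0.374$, $y_t=0.81$ and $(g_1^2,g_2^2,g_3^2)=(0.221,0.40,1.00)$. In terms of the gaugino masses at this scale,
\begin{equation}
G_1=0.291M_1^2,\qquad G_2=0.574M_2^2,\qquad G_3=0.692M_3^2 .
\end{equation}

The \emph{general class} of solutions is defined by three conditions.
\begin{itemize}
\item $|\mu|\ge100$ GeV and $|M_3|\ge1.95$ TeV, so that $G_3\ge2.63$. The second condition corresponds to a gluino pole mass above about 2.25 TeV.
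\item $m_D^2\ge0$, and $S_b,S_\tau\ge0$ at all scales. Up to $\mu^2$, the latter follows from the usual conditions against charge and color breaking.
\item The lighter stop is mostly right-handed.
\end{itemize}
The last condition is automatic if $|M_1|\le2.6|M_2|$ at the GUT scale. In that case $G_2\ge G_1$. Electroweak breaking requires $m_{H_d}^2>\mH$, hence $I_t>I_b$. Therefore $m_Q^2-m_U^2=G_2-G_1+I_t-I_b>0$.

The \emph{restricted class} satisfies in addition
\begin{equation}
M_1,M_2<0<M_3,\qquad |M_1|\le|M_2|\ \text{at }M_{\rm GUT},\qquad \rho\equiv\int_0^T Y_b\le0.03,\qquad I_b\le\frac d6 . \label{restricted}
\end{equation}
The signs are those of \cite{CKU}. The second condition gives $G_1\le0.145\,G_2$. The bound on $\rho$ corresponds to $\tan\beta\lesssim30$, the range in which \cite{CKU} finds light stops. The quantity $I_b=(m_{\tilde d_R}^2-m_{\tilde b_R}^2)/2$ is an observable splitting. The five points in Table 1 of \cite{CKU} have $I_b/d$ between 0.08 and 0.17.

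We use one-loop RGEs for the soft terms. We identify $m_1,m_2$ with $m_U,m_Q$, and neglect $\mu\cot\beta$ against $A_t$. The running of the soft terms between the various TeV scales is of the same order as the two-loop terms and is also neglected. For the Higgs mass we use one-loop matching and two-loop Standard Model (SM) running. All numerical coefficients follow from the formulas and quadratures displayed below; no spectrum generator was used.

\section{Sparticle Mass Spectrum and Stop Mixing}

\subsection{Sum rules}

Eliminating $I_t$ from (\ref{masses}) gives
\begin{align}
m_1^2+m_2^2-\mH+I_b&=m_0^2+2G_3+\tfrac8{15}G_1, \label{S1}\\
2G_2+3m_1^2-2\mH&=m_0^2+3G_3+2G_1, \label{S2}\\
d+I_b+\tfrac13\mH&=\tfrac13m_0^2+\tfrac43G_2-\tfrac45G_1 . \label{S3}
\end{align}
Three consequences hold throughout the general class:
\begin{align}
m_1^2+m_2^2&\ge\tfrac32G_3-\epsilon, \label{C1}\\
1.15\,M_2^2&\ge m_2^2-2m_1^2+G_3-\epsilon, \label{C2}\\
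m_f^2&\le1.72\,M_2^2+3.6\,m_1^2+3\epsilon , \label{C3}
\end{align}
where $m_f$ is the mass of any sfermion or of the heavy Higgs doublet.

The first follows from (\ref{S1}) and $m_D^2\ge0$. The second follows by subtracting (\ref{S1}) from (\ref{S2}) and using $I_b\ge0$. For the third, call the right side of (\ref{S2}) $Z$. The squark and left-handed slepton squared masses are at most $Z+G_2$. The right-handed sleptons have at most $m_0^2+\frac{12}5G_1\le1.2Z$. Finally, $m_A^2\le Z+G_2+\epsilon$.

A light stop with small $\epsilon$ thus forces the wino to be about as heavy as $\tilde t_2$ or heavier, and no scalar can be much heavier than the wino.

\subsection{An inequality for $A_t$}

The relevant RGEs are
\begin{align}
A_t'&=-6Y_tA_t-\gamma-Y_bA_b,\qquad \gamma=\textstyle\sum_i c_ig_i^2M_i,\qquad c_i=(\tfrac{13}{15},3,\tfrac{16}3),\\
S_t'&=-6Y_t(S_t+A_t^2)+2G_3'+2G_2'+\tfrac{26}{15}G_1'-I_b' .
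\end{align}
Define
\begin{equation}
P(\tau)=\exp\Big(-6\int_\tau^TY_t\Big),\qquad D=P(0),\qquad w=\frac{P-D}{1-D},
\end{equation}
so that $w$ increases from 0 to 1. Define also
\begin{equation}
\bar A=-\!\int_0^T\! w\gamma,\qquad R=\!\int_0^T\! 6Y_tPA_t^2,\qquad J=\!\int_0^T\! wY_bA_b^2 .
\end{equation}

First we integrate $(PS_t)'$. Since $S_b\ge0$, we have $\int PI_b'\ge DI_b+(1-D)J$. Eliminating $S_t(T)$ with (\ref{S1}) then gives $R+(1-D)J\le R_0$, where
\begin{equation}
R_0=(3D-1)m_0^2-2(1-p_3)G_3+2p_2G_2+\frac{26p_1-8}{15}G_1+(1-D)I_b-2\mH .
\end{equation}
Here $p_i=D+(1-D)w_i$ and $w_i=\int wG_i'/G_i(T)$.

Next we integrate $(wA_t)'=\frac{D}{1-D}6Y_tA_t-w(\gamma+Y_bA_b)$, which gives
\begin{equation}
A_t(T)-\bar A=\frac{D}{1-D}\int_0^T6Y_tA_t-\int_0^TwY_bA_b .
\end{equation}
We have $\int6Y_t/P=(1-D)/D$. By the Cauchy--Schwarz inequality, the two terms on the right are bounded by $\sqrt{DR/(1-D)}$ and $\sqrt{\rho J}$. Applying the same inequality to their sum yields
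\begin{equation}
\boxed{\ (A_t-\bar A)^2\le\frac{D+\rho}{1-D}\,R_0\ } \label{master}
\end{equation}
This is exact at one loop, for any $A_0$, any gaugino masses and any $\tan\beta$. It becomes an equality when $y_b$ and the gaugino masses vanish. Its content is that a large $A_t$ drives $\mH$ strongly negative, which low fine-tuning forbids.

\subsection{The restricted class}

Put $x=1-\tau/T$. The gauge couplings $g_i^2$ and the gaugino masses, relative to their values at 3 TeV, equal $r_i=(1-b_ig_i^2Tx)^{-1}$ with $b_i=(33/5,1,-3)$.

For $y_b=0$ the top Yukawa RGE gives $P'=6Y_t(T)\,E$, where $E=\prod_ir_i^{-c_i/b_i}$. Write $\langle\cdot\rangle$ for the average over $0\le x\le1$ with weight $E$. Integration by parts gives $\bar A=-\sum_ik_iM_i$, with
\begin{equation}
k_i=\frac{c_i}{b_i}\langle r_i-1\rangle,\qquad w_i=\frac{\langle r_i^2-1\rangle}{r_i(1)^2-1},\qquad 1-D=6Y_t(T)\,T\!\int_0^1\!E\,dx .
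\end{equation}

\begin{table}[h]\centering
\begin{tabular}{c|ccccc}
$x$&0&0.25&0.5&0.75&1\\\hline
$r_1$&1&1.158&1.375&1.692&2.200\\
$r_2$&1&1.039&1.081&1.126&1.176\\
$r_3$&1&0.781&0.641&0.543&0.471\\
$E$&1&0.564&0.344&0.221&0.146
\end{tabular}
\caption{Integrands for the coefficients in Eq.~(\ref{master}).}\label{T1}
\end{table}

We apply Simpson's rule to Table \ref{T1}, with one Richardson step that changes the results by less than 1\%. This gives $\int E\,dx=0.414$ and
\begin{equation}
D=0.391,\qquad w_i=(0.188,\,0.310,\,0.526),\qquad k_i=(0.037,\,0.170,\,0.439).
\end{equation}

A nonzero $y_b$ multiplies $E$ by a factor between 1 and $e^\rho$ that grows with $x$. This lowers $D$, and raises each $w_i$ and $k_i$ by at most $\rho/4$ times the range of the averaged function. Since $R_0$ increases with $D$ and the $w_i$, we may use $D=0.392$, $\rho=0.03$ and $w_i=(0.196,0.317,0.535)$ in (\ref{master}). With $z_i=\sqrt{G_i}$ this gives
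\begin{equation}
(A_t-\bar A)^2\le B-0.39z_3^2,\qquad B=0.125m_0^2+0.815z_2^2+0.25z_1^2+0.425I_b+1.4\epsilon .
\end{equation}
The ratios $k_i|M_i|/z_i$ lie in $[0.068,0.072]$, $[0.22,0.23]$ and $[0.52,0.54]$ for $i=1,2,3$. Also $z_1\le0.381z_2$. There are two cases.

\emph{The gluino term dominates $\bar A$.} Then $|\bar A|\le0.54z_3-W$, where $W=0.22z_2+0.068z_1$. Maximizing over $z_3$ gives
\[
|A_t|\le X-W,\qquad X^2=\Big(1+\frac{0.54^2}{0.39}\Big)B=1.748B .
\]
Since $X\ge1.193z_2$, we have $W(2X-W)\ge0.476z_2^2+0.342z_1^2$. Hence
\begin{equation}
A_t^2\le0.219m_0^2+0.949z_2^2+0.095z_1^2+0.743I_b+2.45\epsilon .
\end{equation}
Because $z_1^2\le0.145z_2^2$, the first three terms are at most 0.8 times the right side of (\ref{S3}). Thus $A_t^2\le0.8d+1.55I_b+2.72\epsilon$.

\emph{The wino and bino terms dominate $\bar A$.} Then $|\bar A|\le0.258z_2-0.52z_3$. Let $n=d+I_b+\epsilon$, and suppose $n\le50$, so that $z_3\ge0.229\sqrt n$. Eliminating $m_0^2$ between (\ref{S2}) and (\ref{S3}) and using $m_1^2\ge0$ gives $z_2^2\le0.56(n+z_3^2)$. Therefore
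\[
|\bar A|\le0.193\sqrt n-0.327z_3\le0.12\sqrt n .
\]
Eliminating $m_0^2$ from $B$ with (\ref{S3}) gives $B\le0.375n+0.395z_2^2+0.425I_b+1.4\epsilon$. Hence
\[
B-0.39z_3^2\le0.597n+0.425I_b+1.4\epsilon .
\]
The inequality $(a+b)^2\le(1+t)a^2+(1+1/t)b^2$ with $t=0.155$ now yields $A_t^2\le0.8d+1.3I_b+2.42\epsilon$.

In both cases, for $n\le50$,
\begin{equation}
A_t^2\le0.8\,d+1.55\,I_b+2.8\,\epsilon,\qquad\text{and so}\qquad u\le1.06+\frac{0.0117\,\DEW}{d}. \label{mix}
\end{equation}
The second form uses (\ref{eps}) and $I_b\le d/6$. We will need it only for $m_2\le5.3$ TeV, where $n<35$. For comparison, maximal mixing at $L=1$ requires $u\simeq3$.

\section{Higgs Boson Mass}

\subsection{Matching condition}

We normalize the potential as $V\supset\lambda|H|^4$ and match to the SM at $Q=m_2$. We set $\cos2\beta=-1$, which maximizes $\lambda$. Sbottom and stau mixing terms are negligible at small $\mu$. Let $y$ be the SM top Yukawa coupling, $\lambda_0=(g^2+g'^2)/8$, and $k=3y^4/16\pi^2$. The one-loop matching condition is given in Eqs.~(8)--(13) of \cite{BGSS}, whose $\lambda$ is twice ours. We write it as
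\begin{equation}
\lambda(m_2)=\lambda_0+k\,h+\lambda_r ,
\end{equation}
where $h$ contains the stop terms and $\lambda_r$ the rest.

Introduce
\begin{equation}
\varphi=1-\frac{2L}{e^{2L}-1},\qquad \psi=\coth L-\frac{L}{\sinh^2L}.
\end{equation}
The function $\varphi$ is increasing, with $0<\varphi<\min(1,L)$, and $\psi\ge2\varphi/3$. In these variables the loop functions of \cite{BGSS} become
\[
\tilde X_t\tilde F_1=2uL,\quad \tfrac1{12}\tilde X_t^2\tilde F_2=u^2(L-\varphi),\quad \tilde X_t\tilde F_3=\tfrac23u(8L-5\varphi),
\]
\[
\tilde X_t\tilde F_4=2u\varphi,\quad \tilde X_t\tilde F_5=3u\psi .
\]
Adding the logarithm of $m_U^2$ and completing a square, with $\eta=g'^2/3y^2$, gives
\begin{equation}
h=\varphi u^2-L(1-\eta-u)^2-u\left[\frac{3g^2-5g'^2}{12y^2}\,\varphi+\frac{g^2+g'^2}{8y^2}\,\psi\right]. \label{h}
\end{equation}
A leftover term $g'^4L/9$ is assigned to $16\pi^2\lambda_r$.

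The logarithm from the light stop thus never raises the Higgs mass. This sign survives resummation. In the effective theory with a light stop \cite{lightstop}, the coupling $\kappa|H|^2|\tilde t_R|^2$ enters the one-loop beta function of $\lambda$ only as $3\kappa^2$, and here $\kappa=y^2(1-\eta-u)$.

Between 1 and 10 TeV we have $\eta\ge0.06$, and the bracket in (\ref{h}) exceeds $0.12\varphi$. Hence
\begin{equation}
h\le\varphi\,u(u-0.12). \label{hu}
\end{equation}
For $u>0.94$ we may also subtract $L(u-0.94)^2$ from the right side. Maximizing the resulting quadratic over $u$ gives a bound valid for any mixing,
\begin{equation}
h\le0.775\,\hat h(L),\qquad \hat h(L)=\frac{L\varphi}{L-\varphi}=\frac{L^2}{L\coth L-1}-L . \label{hmax}
\end{equation}
The function $\hat h$ falls from 3 to 1, with slope between $-1$ and 0.

For the remainder, write $\ell_X=\ln(m_X^2/m_2^2)$, with $\ell_{1,2}$ referring to $M_{1,2}$. For $|\mu|\ll|M_2|$ the expressions of \cite{BGSS} give
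\begin{align}
16\pi^2\lambda_r\le{}&-\frac{7g^4+6g^2g'^2+3g'^4}{24}-\frac{g^4}{12}(17\ell_2+3)+3\lambda_0g^2\Big(\ell_2-\frac12\Big)-\frac{g^4+g'^4}{12}\ell_\mu\nonumber\\
&-\frac{g^2g'^2}{2}(\bar\ell-1)-\frac{g'^4}{4}(\ell_1+1)+\lambda_0g'^2\Big(\ell_1-\frac12\Big)+\frac{g'^4L}{9}+0.08\,\ell_f .
\end{align}
Here $\bar\ell=(M_2\ell_2-M_1\ell_1)/(M_2-M_1)$, and $\ell_1$ is cut off at $\ell_\mu$ for a lighter bino. The last term bounds all the other scalar logarithms by that of the heaviest scalar; their coefficients are positive and sum to 0.08.

The three terms involving $M_1$ add up to at most $0.035-0.022\ell_2$, for any $M_1$. Therefore
\begin{equation}
16\pi^2\lambda_r\le-0.10-0.17\ell_2-0.015\ell_\mu+0.08\ell_f+0.002L . \label{rest}
\end{equation}
After inserting (\ref{C3}), the right side decreases with $|M_2|$, so we evaluate it at the lower limit (\ref{C2}). Two regions with $m_2\le10$ TeV are needed.
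\begin{itemize}
\item Take $m_1\le0.7$ with $\DEW\le390$, or $m_1\le0.8$ with $\DEW\le30$. Then $M_2^2\ge m_2^2/1.15$ and $m_f^2\le1.72M_2^2+6.7$, and (\ref{C1}) gives $m_2^2\ge1.8$. The right side of (\ref{rest}) is at most 0.14.
\item Take $m_1\le1.5$ with $\DEW\le30$ in the restricted class. Then $M_2^2\ge(m_2^2-2)/1.15$ and $m_f^2\le1.72M_2^2+8.5$, and (\ref{S1}) gives $m_2^2\ge2.79$. The right side is at most 0.14 for $m_2\ge3$, and at most 0.33 otherwise.
\end{itemize}
Thus $\lambda_r\le0.001$, except for $m_2<3$ in the second region, where $\lambda_r\le0.0021$.

\subsection{The required threshold}

Let $\delta$ be an upper limit on the net increase of $\lambda$ from the corrections we omit. The observed Higgs mass requires
\begin{equation}
h\ge H(m_2),\qquad H(Q)=\frac{\lambda_{\rm SM}(Q)-\lambda_0(Q)-0.001-\delta}{k(Q)} . \label{Hreq}
\end{equation}
In the exceptional range just mentioned, $H$ must be lowered by 0.14.

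For $m_h=125.2$ GeV and $M_t=172.6$ GeV, Ref.~\cite{Buttazzo} gives $\lambda=0.1262$, $y=0.933$, $g_3=1.167$, $g=0.648$ and $g'=0.358$ at $Q=M_t$. Table \ref{T2} integrates the SM beta functions of that reference by Simpson's rule. The function $H$ is concave in $\ln Q$ over this range, so linear interpolation gives a lower bound. The interpolating slopes lie between $-1.4$ and $-0.88$.

\begin{table}[h]\centering
\begin{tabular}{l|ccccccc}
$Q$ [TeV]&0.173&0.415&1&1.73&3&5.48&10\\\hline
$y$&0.933&0.889&0.851&0.829&0.810&0.790&0.771\\
$-100\,d\lambda/d\ln Q$&1.98&1.66&1.42&1.29&1.18&1.08&0.99\\
$\lambda_{\rm SM}$&0.1262&0.1102&0.0968&0.0894&0.0826&0.0758&0.0696\\
$\lambda_0$&&&0.0674&0.0671&0.0667&0.0664&0.0660\\\hline
$H$, $\delta=0$&&&2.86&2.37&1.83&1.14&0.39\\
$H$, $\delta=0.0025$&&&2.61&2.10&1.52&0.80&0.01\\
$H$, $\delta=0.005$&&&2.35&1.82&1.21&0.46&$-0.36$
\end{tabular}
\caption{SM couplings and the stop threshold required by the Higgs mass.}\label{T2}
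\end{table}

The value $\delta=0.0025$ corresponds to about 1 GeV in $m_h$. This is the uncertainty estimated for effective field theory calculations with degenerate spectra \cite{BPS}. We have not computed the two-loop matching for split stops, so $\delta$ is an assumed allowance. We therefore also show $\delta=0.005$, which corresponds to the lower edge of the window $123$--$127$ GeV used in \cite{CKU}.

Other errors can be translated into $\delta$. Raising $M_t$ by 1 GeV acts like $\delta\simeq0.002$. Raising the bound (\ref{mix}) by 10\%, as two-loop running or threshold corrections to $y_t$ might do, acts like $\delta\simeq0.0015$.

\section{Fine-Tuning of Light Stops and the LHC}

Suppose all $m_2\le m_*$ have been excluded, where $m_*>e\,m_1$ and $u_*=\sqrt{H(m_*)}$ lies between 0.8 and 1.25. Then
\begin{equation}
\DEW\ge2.8\,m_*^2\Big(\ln\frac{m_*}{m_1}-1\Big)(0.85+u_*). \label{final}
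\end{equation}
To see this, put $s=\ln(m_2/m_*)\ge0$. By (\ref{ft}) it suffices to show that $e^{2s}(0.85+u)\ge0.85+u_*$.

For $s\ge0.5$ this holds even at $u=0$. For $s\le0.5$, Eqs.~(\ref{hu}) and (\ref{Hreq}) give $u^2\ge u_*^2-1.4s$, and so $u\ge u_*-1.4s/u_*$. The ratio of the two sides is then at least $e^{2s}(1-1.07s)$, which is at least 1 on this interval.

\subsection{Arbitrary gaugino masses}

Assume $\DEW\le390$, since otherwise the bounds below already hold. At fixed $m_1$, the difference $H(m_2)-0.775\hat h(L)$ decreases with $m_2$. This is because the slope of $H$ is below $-0.88$, while that of $0.775\hat h$ is at least $-0.775$. The difference also increases when $m_1$ is lowered.

If the difference is positive at one point $(m_1,m_*)$, then (\ref{hmax}) and (\ref{Hreq}) exclude all lighter pairs of stop masses. Table \ref{T3} lists such points and the bounds that follow from (\ref{final}). For $m_1\le0.7$ and $\delta=0.005$ this argument gives no useful bound.

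\begin{table}[h]\centering
\begin{tabular}{cc|ccc|c}
$m_1\le$&$\delta$&$m_*$&$0.775\,\hat h$&$H(m_*)$&$\DEW>$\\\hline
0.2&0&5.6&1.09&1.11&380\\
0.2&0.0025&4.1&1.13&1.15&180\\
0.2&0.005&3.0&1.18&1.21&80\\
0.7&0&4.4&1.38&1.39&90\\
0.7&0.0025&3.0&1.51&1.52&23
\end{tabular}
\caption{Bounds in the general class. Masses are in TeV.}\label{T3}
\end{table}

\subsection{Opposite-sign gauginos}

In the restricted class we argue by contradiction. We assume upper limits on $m_1$ and $\DEW$, and cover the range of $m_2$ by the intervals in Table \ref{T4}. Each row is obtained as follows.
\begin{itemize}
\item The bound on $u$ comes from (\ref{mix}) at the smallest allowed $d$. In the lowest intervals, (\ref{S1}) with $\DEW\le30$ gives $\frac76d+2m_1^2\ge5.13$. This means $d\ge0.54$ in case (a) and $d\ge3.3$ in case (c).
\item Where the listed bound on $\varphi$ is below 1, it comes from solving (\ref{ft}) for $L$, with the smallest $m_2$ in the interval and $u\ge\sqrt{H_{\min}}$. The first row instead uses $\varphi\le L\le d/2m_1^2$ with $2m_1^2\ge3.61$.
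\item The bound on $h$ is (\ref{hu}).
\end{itemize}
In case (b), Table \ref{T3} already excludes $m_2\le3$.

\begin{table}[h]\centering
\begin{tabular}{l|l|cccc}
Assumption&$m_2$&$u\le$&$\varphi\le$&$h\le$&$H_{\min}$\\\hline
(a) $\delta=0.0025$,&$\le2.3$, $d\le1.3$&1.71&0.36&0.98&1.66\\
\quad$m_1\le1.5$,&$\le2.3$, $d\ge1.3$&1.33&1&1.61&1.66\\
\quad$\DEW\le30$&2.3--3.7&1.18&1&1.25&1.27\\
&3.7--5.0&1.10&0.83&0.89&0.91\\
&5.0--5.3&1.08&0.78&0.81&0.84\\\hline
(b) $\delta=0.0025$, $m_1\le0.7$,&3.0--3.7&1.17&1&1.23&1.27\\
\quad$\DEW\le75$&3.7--4.3&1.13&0.93&1.06&1.09\\\hline
(c) $\delta=0.005$, $m_1\le0.8$,&$\le2.9$&1.17&1&1.23&1.25\\
\quad$\DEW\le30$&2.9--3.6&1.11&0.885&0.97&0.98
\end{tabular}
\caption{Exclusion of intervals of $m_2$ in the restricted class. Masses are in TeV.}\label{T4}
\end{table}

Every row has $h<H$, which violates (\ref{Hreq}). We may therefore take $m_*=5.3$, $4.3$ and $3.6$ in cases (a), (b) and (c). Eq.~(\ref{final}) then gives $\DEW\ge36$, $79$ and $33$, contradicting the assumption in each case. With the 1 GeV allowance we conclude that
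\begin{equation}
\boxed{\ m_{\tilde t_1}\le700\ {\rm GeV}\ \Rightarrow\ \DEW>75,\qquad \DEW\le30\ \Rightarrow\ m_{\tilde t_1}>1.5\ {\rm TeV}.\ }
\end{equation}
With the 2 GeV allowance, $\DEW\le30$ still requires $m_{\tilde t_1}>0.8$ TeV.

\subsection{Comparison with scans and direct searches}

In the standard measure and with the present gluino limit, a 200 GeV stop with $\DEW\sim50$ is excluded in the whole general class, even with the 2 GeV allowance.

Our disagreement with \cite{CKU} is not only a matter of the measure. The least tuned benchmark there, Point 1 of Table 2, lists $m_1=292$ GeV, $m_2=2149$ GeV and $m_h=123.0$ GeV. Its gluino is lighter than we allow, but its 2.6 TeV wino still ensures $\lambda_r\le0.001$. For these stop masses (\ref{hmax}) gives $h\le1.34$ for any mixing, while $H=1.58$ at $\delta=0.005$. The matching condition therefore does not reproduce the listed Higgs mass.

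A likely reason is that fixed-order calculations lose accuracy for heavy spectra \cite{AV}, and in the $\overline{\rm DR}$ scheme contain terms enhanced by the gluino-to-stop mass ratio \cite{BSW}. We have not checked this explanation.

No step above uses a branching ratio or the mass gap between the stop and the neutralino. In the restricted class, the bound of 1.5 TeV exceeds the direct limit of 1325 GeV \cite{CMS}, and it applies equally to compressed spectra and mixed decays. With the 1 GeV allowance, a stop below 700 GeV that escapes the searches is tuned to better than one part in 75.

\section{Conclusion}

We have derived analytic lower bounds on the fine-tuning of light stops in the MSSM with universal scalar masses and non-universal gaugino masses. Small $|\mH|$ bounds the stop mixing through (\ref{master}). The logarithm from a light stop does not raise the Higgs mass, so the second stop must be heavy. Its loop then contributes strongly to the $Z$ mass.

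With a 1 GeV allowance on $m_h$, a right-handed stop at or below 200 GeV requires $\DEW>180$ for any gaugino masses. In the restricted class (\ref{restricted}), $\DEW\le30$ requires $m_{\tilde t_1}>1.5$ TeV. The low fine-tuning of light stops reported in \cite{CKU} thus does not survive in the standard measure.

These are necessary conditions, and we do not claim that they are attained. They rest on one-loop running of the soft terms and on the stated allowance for the Higgs mass; the 1.5 TeV bound drops to 0.8 TeV if that allowance is doubled. A two-loop matching calculation for split stops would reduce this dependence. Models with non-universal Higgs masses change the sum rules and are not covered.

\end{document}
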